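\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{Prob}{Problem}

\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}

\title{\hfill{\normalsize 20D20}\\[1cm]
\bfseries Pronormality and the number of classes\\ of Hall subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k_\pi(G)$ be the number of conjugacy classes of $\pi$-Hall subgroups of a finite group $G$. Vdovin and Revin proved that if $k_\pi(G)=1$, then these subgroups are pronormal and $k_\pi(M)=1$ for each of their overgroups $M$. For every $\pi$ we find the best possible bound on $k_\pi(G)$ that forces pronormality. It is always at least $3$, and it is at least $7$ if $3\in\pi$. With no restriction on $k_\pi(G)$ we prove that $k_\pi(M)\le 2^{k_\pi(G)-1}$, and we show that exponential growth does occur. We also show that a Hall subgroup with a Sylow tower need not be strongly pronormal, even if $k_\pi(G)=1$. This answers Problem 17.45(c) of the Kourovka Notebook in the negative.
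\end{abstract}

\section*{Introduction}

All groups in this paper are finite, $\pi$ is a set of primes, and $\pi'$ is the set of the remaining primes. Statements whose proofs depend on the classification of finite simple groups are marked (mod CFSG).

A {\it $\pi$-Hall subgroup} of $G$ is a $\pi$-subgroup whose index is a $\pi'$-number. We write $\Hall_\pi(G)$ for the set of these subgroups and $k_\pi(G)$ for the number of their conjugacy classes. In the notation of P.~Hall \cite{Hall}, $G\in E_\pi$ if $k_\pi(G)\ge1$, and $G\in C_\pi$ if $k_\pi(G)=1$, while $G\in D_\pi$ if all maximal $\pi$-subgroups of $G$ are conjugate. A subgroup $H$ is {\it pronormal} in $G$ if each conjugate $H^g$ has the form $H^x$ with $x\in\langle H,H^g\rangle$.

Vdovin and Revin \cite[Theorem 2]{VR13} proved (mod CFSG) two equivalent statements: the $\pi$-Hall subgroups of a $C_\pi$-group are pronormal, and their overgroups are again $C_\pi$-groups. The following is also known (mod CFSG):

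$\bullet$ Hall subgroups are pronormal in simple groups \cite{VR12} and, by a theorem of Nesterov, in almost simple groups \cite{N15};

$\bullet$ every $E_\pi$-group has at least one pronormal $\pi$-Hall subgroup \cite{RV15}. This contains the theorem above, and it rests on the Frattini argument for Hall subgroups \cite{RV14}.

On the other hand, if $X\in E_\pi\setminus C_\pi$ and $p\in\pi'$, then $X\wr\Z_p$ has a nonpronormal $\pi$-Hall subgroup \cite[Theorem 3]{VR13}. A Hall subgroup need not be pronormal even in its normal closure \cite{N17,VNR}. The class of $E_\pi$-groups all of whose $\pi$-Hall subgroups are pronormal was studied in \cite{GR}.

Our aim is to find what becomes of both statements of Vdovin and Revin when $k_\pi(G)>1$. We begin by measuring how far a Hall subgroup is from being pronormal. Fix a chief series $1=G_0<G_1<\dots<G_n=G$, and for $H\in\Hall_\pi(G)$ put
$$
w(H)=\prod_{i=1}^n\bigl|N_G(HG_i):N_G(HG_{i-1})G_i\bigr|.
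$$

\begin{Theo}[mod CFSG]\label{crit}
Let $H\in\Hall_\pi(G)$. For every $M\le G$, the conjugates of $H$ contained in $M$ form at most $w(H)$ classes under $M$. The subgroup $H$ is pronormal in $G$ if and only if $w(H)=1$.
\end{Theo}

This is a quantitative form of the standard reduction of pronormality modulo a normal subgroup \cite[I.6.4]{DH}, combined with an argument from \cite{VR13}. A related sufficient condition is given in \cite[Remark 3]{RV15}.

If $E_\pi=C_\pi$, then all $\pi$-Hall subgroups of all groups are pronormal by \cite{VR13}. Suppose that $E_\pi\ne C_\pi$. Then $\pi'\ne\varnothing$, and $2\in\pi$ by a theorem of Gross \cite{Gross87}. Put
$$
p=\min\pi',\qquad m=\min\{k_\pi(X)\mid X\in E_\pi\setminus C_\pi\},\qquad
\nu(\pi)=m+\frac{m^p-m}{p}.
$$
We shall see in Lemma \ref{valuem} that $m\in\{2,3,4,9\}$, and that $m=2$ whenever $\pi$ is finite or omits $3$ or $7$. Our main result is the following.

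\begin{Theo}[mod CFSG]\label{main}
Suppose that $E_\pi\ne C_\pi$, and let $G\in E_\pi$.

$(1)$ If $G\notin C_\pi$, then $G$ has at least $m$ classes of pronormal $\pi$-Hall subgroups.

$(2)$ If $G$ has a nonpronormal $\pi$-Hall subgroup, then it has at least $(m^p-m)/p$ classes of such subgroups.

$(3)$ If $k_\pi(G)<\nu(\pi)$, then all $\pi$-Hall subgroups of $G$ are pronormal, and $k_\pi(M)\le k_\pi(G)$ for each of their overgroups $M$.

All three bounds are sharp: some group with exactly $\nu(\pi)$ classes of $\pi$-Hall subgroups has a nonpronormal one.
\end{Theo}

For example, $\nu(\pi)$ equals $4$, $8$, $20$, $188$ when $\pi$ is $\{2,7\}$, $\{2,3\}$, $\{2,3,5\}$, $\{2,3,5,7\}$, respectively.

\begin{Cor}[mod CFSG]\label{cor}
Let $\pi$ be any set of primes.

$(1)$ If $k_\pi(G)\le3$, or if $3\in\pi$ and $k_\pi(G)\le7$, then all $\pi$-Hall subgroups of $G$ are pronormal. Neither bound can be increased.

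$(2)$ $G\in C_\pi$ if and only if $G$ has exactly one class of pronormal $\pi$-Hall subgroups.
\end{Cor}

Once $k_\pi(G)\ge\nu(\pi)$, an overgroup of a $\pi$-Hall subgroup may have more classes than $G$. Nevertheless the second statement of Vdovin and Revin is the case $k_\pi(G)=1$ of an inequality valid in every $E_\pi$-group.

\begin{Theo}\label{over}
$(1)$ {\rm(mod CFSG)} If a subgroup $M$ of $G$ contains a $\pi$-Hall subgroup of $G$, then
$$
k_\pi(M)\le 2^{\,k_\pi(G)-1}.
$$

$(2)$ Let $\pi=\{2,3\}$. For every $d\ge0$ there are a group $G$ and a normal subgroup $M$ of index $5^d$ such that $k_\pi(G)=50d+1$ and $k_\pi(M)\ge5^d$.
\end{Theo}

Thus no subexponential function can serve in (1). We do not determine the best base of the exponential.

It remains to ask whether the conclusion of pronormality can be strengthened. Following \cite{VR13}, call $H$ {\it strongly pronormal} in $G$ if for all $K\le H$ and $g\in G$ there is $x\in\langle H,K^g\rangle$ with $K^{gx}\le H$. Nilpotent Hall subgroups have this property by Wielandt's theorem \cite{Wie}, and so do the $\pi$-Hall subgroups of $D_\pi$-groups \cite{Man}. Nesterov \cite{N17} showed that Hall subgroups of simple groups need not have it. It was conjectured that every Hall subgroup with a {\it Sylow tower}, that is, a normal series whose factors are isomorphic to its Sylow subgroups, is strongly pronormal (\cite[Conjecture 10]{VR13}, \cite[Problem 17.45(c)]{Kour}). We refute this conjecture.

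\begin{Theo}\label{strong}
Let $\pi=\{r,t\}$, where $5\le r<t$. Let $q$ be a prime power such that $q\equiv1\pmod t$ and $q$ is a primitive root modulo $r^2$. Then $\PSL_{r+1}(q)$ has a $\pi$-Hall subgroup that is an extension of an abelian $t$-group by a group of order $r$ and is not strongly pronormal. If $t\equiv1\pmod r$, this subgroup is supersolvable.
\end{Theo}

Such $q$ exist for all $r$ and $t$ by Dirichlet's theorem. One may take $\PSL_6(8)$ with $\pi=\{5,7\}$, or $\PSL_6(23)$ with $\pi=\{5,11\}$. These groups are among the known examples in $E_\pi\setminus D_\pi$ (see \cite{Gross86} and the list in \cite{Man}). They satisfy $C_\pi$ by \cite{Gross87}. Hence the theorem of Vdovin and Revin fails for strong pronormality, and an $E_\pi$-group may have no strongly pronormal $\pi$-Hall subgroup at all (compare \cite[Remark 2]{RV15}).

\section{Notation and preliminary results}

The set of conjugacy classes of $\pi$-Hall subgroups of $G$ is denoted by $\Cl(G)$, and $U^G=\{U^g\mid g\in G\}$.

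\begin{Lemma}\label{basic}
$(1)$ If $A\trianglelefteq G$ and $H\in\Hall_\pi(G)$, then $H\cap A\in\Hall_\pi(A)$ and $HA/A\in\Hall_\pi(G/A)$. In particular, $\Cl(X\times Y)=\Cl(X)\times\Cl(Y)$.

$(2)$ If $G$ is $\pi$-separable, that is, has a normal series each of whose factors is a $\pi$-group or a $\pi'$-group, then every subgroup of $G$ satisfies $D_\pi$.
\end{Lemma}

\begin{proof}
See \cite[Lemma 1, Corollary D5.2]{Hall}.
\end{proof}

The classification enters only through the next lemma.

\begin{Lemma}[mod CFSG]\label{cfsg}
$(1)$ If $2\notin\pi$, then $E_\pi=C_\pi$.

$(2)$ Hall subgroups of almost simple groups are pronormal.

$(3)$ If $G\in E_\pi$ and $A\trianglelefteq G$, then every $\pi$-Hall subgroup of $G/A$ is the image of a $\pi$-Hall subgroup of $G$.

$(4)$ If $L\in E_\pi$ is almost simple with socle $S$, then the subgroups $H\cap S$ with $H\in\Hall_\pi(L)$ form $1$, $2$, $3$, $4$ or $9$ classes in $S$. They form at most $2$ classes if $3\notin\pi$.
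\end{Lemma}

\begin{proof}
See \cite[Theorem A]{Gross87} for (1), \cite{VR12,N15} for (2), \cite[Corollary 9]{RV11} for (3), and \cite[Theorem 1.1]{RV10} for (4).
\end{proof}

In the next three lemmas
$$
A\trianglelefteq G,\qquad K/A\in\Hall_\pi(G/A),\qquad N=N_G(K),
$$
and $\X(K)$ is the set of $K$-invariant classes in $\Cl(A)$. The $\pi'$-group $N/K$ acts on $\X(K)$. We say that a class $H^G\in\Cl(G)$ {\it lies over} $K$ if $HA$ is conjugate to $K$. The first lemma is essentially known; compare \cite[Lemma 2.1]{RV10}.

\begin{Lemma}\label{lift}
$(1)$ The map $H\mapsto H\cap A$ induces an isomorphism of $N$-sets $\Cl(K)\to\X(K)$.

$(2)$ The classes lying over $K$ correspond bijectively to the orbits of $N$ on $\X(K)$. The orbit corresponding to $H\in\Hall_\pi(K)$ has length $|N:N_G(H)A|$.
\end{Lemma}

\begin{proof}
We have $\Hall_\pi(K)=\{H\in\Hall_\pi(G)\mid HA=K\}$. For such $H$ the class $(H\cap A)^A$ is $K$-invariant. Conversely, let $U^A\in\X(K)$. Then $K=AN_K(U)$, so $N_K(U)$ has $\pi'$-index in $K$. The series $N_K(U)\ge N_A(U)\ge U\ge1$ shows that $N_K(U)$ is $\pi$-separable. Its $\pi$-Hall subgroups therefore exist and are conjugate, and they are exactly the $H\in\Hall_\pi(K)$ with $H\cap A=U$. This proves (1).

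An element of $G$ conjugating one member of $\Hall_\pi(K)$ to another lies in $N$, and the stabilizer of $H^K$ in $N$ is $N_G(H)K=N_G(H)A$. So (2) follows from (1).
\end{proof}

The next proof is that of \cite[Lemmas 12 and 13]{VR13}.

\begin{Lemma}[mod CFSG]\label{join}
Let $A$ be a minimal normal subgroup of $G$, and let $H_1,H_2\in\Hall_\pi(K)$. If $H_1\cap A$ and $H_2\cap A$ are conjugate in $A$, then $H_1$ and $H_2$ are conjugate in $\langle H_1,H_2\rangle$.
\end{Lemma}

\begin{proof}
Put $U_i=H_i\cap A$. There is $y\in\langle U_1,U_2\rangle$ with $U_1^y=U_2$. This is trivial if $A$ is abelian, and otherwise it follows by applying Lemma \ref{cfsg}(2) in each simple factor of $A$. Now $H_1^y$ and $H_2$ lie in the $\pi$-separable group $N_K(U_2)$, so they are conjugate in $\langle H_1^y,H_2\rangle\le\langle H_1,H_2\rangle$.
\end{proof}

\begin{Lemma}[mod CFSG]\label{func}
Let $G\in E_\pi$, and let $A$ be a minimal normal subgroup of $G$. There are a finite $(N/K)$-set $I$ and positive integers $m_i$, $i\in I$, constant on the orbits, such that $\X(K)$ is isomorphic as an $N$-set to
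$$
\{f:I\to\Z\mid 1\le f(i)\le m_i\text{ for all }i\in I\},
$$
where $N$ acts by permuting the arguments. Each $m_i$ equals $k_\pi(L_0)$ for an almost simple group $L_0$ whose quotient by its socle is a $\pi$-group.
\end{Lemma}

\begin{proof}
If $A$ is abelian, take $I=\varnothing$. Otherwise let $\Omega$ be the set of simple factors of $A$. For $S\in\Omega$ let $C(S)$ be the set of $N_K(S)$-invariant classes in $\Cl(S)$. As $K\trianglelefteq N$, we have $C(S)^g=C(S^g)$ for $g\in N$.

We claim that $N_N(S)$ acts trivially on $C(S)$. Let $L_0$ and $L$ be the groups of automorphisms of $S$ induced by $N_K(S)$ and $N_N(S)$. Then $S\le L_0\trianglelefteq L$, the quotient $L_0/S$ is a $\pi$-group, and $L/L_0$ is a $\pi'$-group. If $V\in\Hall_\pi(L_0)$ and $x\in L$, then $V$ is pronormal in $L$ by Lemma \ref{cfsg}(2), so $V$ and $V^x$ are conjugate in $\langle V,V^x\rangle\le L_0$. Thus $L$ acts trivially on $\Cl(L_0)$. By Lemma \ref{lift}(1), this $L$-set is isomorphic to $C(S)$. The claim follows, and also $|C(S)|=k_\pi(L_0)$.

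Choose one factor $S$ in each $N$-orbit on $\Omega$ and number the members of $C(S)$ by $1,\dots,|C(S)|$. Transfer this numbering to $C(S^g)$, $g\in N$, by conjugation. By the claim, the numbering is well defined and is preserved by $N$.

A member of $\Cl(A)$ is a family $(c_S)_{S\in\Omega}$ with $c_S\in\Cl(S)$. It is $K$-invariant exactly when $c_S\in C(S)$ for all $S$ and the number of $c_S$ depends only on the $K$-orbit of $S$. So we take for $I$ the set of $K$-orbits on $\Omega$, and put $m_i=|C(S)|$ for $S\in i$. These integers are positive because $\X(K)\ne\varnothing$ by Lemma \ref{cfsg}(3).
\end{proof}

\begin{Lemma}\label{orbits}
Let $p$ be an odd prime and $m\ge2$. Let $R$ be a transitive permutation group on a set $J$ with $|J|>1$, and suppose that no prime less than $p$ divides $|R|$. Then $R$ has at least $(m^p-m)/p$ orbits on the nonconstant functions $J\to\{1,\dots,m\}$.
\end{Lemma}

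\begin{proof}
It suffices to count the functions constant on each block of a system of maximal proper blocks. So we may assume that $R$ is primitive. Its degree $n$ divides $|R|$, whence $n\ge p$. By the Odd Order Theorem $R$ is solvable. Hence $J$ may be identified with a vector space of odd order in such a way that the stabilizer $R_0$ of zero acts linearly. We show that
$$
|R|=n|R_0|\le 2^{n-p}p.
$$
This is clear if $R_0=1$. Let $R_0\ne1$. Being of odd order, $R_0$ acts faithfully on the $(n-1)/2$ pairs $\{v,-v\}$ with $v\ne0$. Therefore $(n-1)/2=p+j$ with $j\ge0$. A permutation group of odd order and degree $l$ has order at most $(\sqrt3)^{\,l-1}\le2^{l-1}$ \cite{Dixon}. Thus
$$
|R|\le(2p+1+2j)\,2^{p+j-1}\le 4p\cdot2^j\cdot2^{p+j-1}=2^{n-p}p.
$$
The number of orbits in question is now at least
$$
\frac{m^n-m}{|R|}\ge\frac{m^{n-p}(m^p-m)}{2^{n-p}p}\ge\frac{m^p-m}{p},
$$
as required.
\end{proof}

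\section{Proof of Theorem \ref{crit}}

We may assume that $G\ne1$. Put $A=G_1$, and compute $w$ in $G/A$ from the image of the given series. The function $w$ is constant on conjugacy classes, and
\begin{equation}\label{rec}
w(H)=s(H)\,w(HA/A),\qquad\text{where } s(H)=|N_G(HA):N_G(H)A|.
\end{equation}
By Lemma \ref{lift}, $s(H)$ is the length of the orbit on $\X(HA)$ corresponding to $H$.

We prove the first statement by induction on $|G|$. Let $\mathcal H$ be the set of conjugates of $H$ contained in $M$. Their images in $G/A$ form at most $w(HA/A)$ classes under $M$. So it is enough to fix one such image $K/A$ and to show that the members of $\mathcal H$ with this image lie in at most $s(H)$ classes under $M$. The $A$-classes of their intersections with $A$ all belong to one orbit on $\X(K)$, of length $s(H)$. By Lemma \ref{join}, two members giving the same $A$-class are conjugate in $M$. This proves the first statement.

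Taking $M=\langle H,H^g\rangle$, we see that $H$ is pronormal if $w(H)=1$. Conversely, let $H$ be pronormal and $g\in N_G(HG_i)$. Then $H^g=H^x$ with $x\in\langle H,H^g\rangle\le HG_i$. Hence $g\in N_G(H)G_i\le N_G(HG_{i-1})G_i$, and so $w(H)=1$. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We prove (1) and (2) by induction on $|G|$. Let $A$ be a minimal normal subgroup of $G$. For $K/A\in\Hall_\pi(G/A)$, put $N=N_G(K)$ and identify $\X(K)$ with the set of functions in Lemma \ref{func}. Theorem \ref{crit} and \eqref{rec} give the following rule.

\begin{quote}
A class lying over $K$ consists of pronormal subgroups if and only if $K/A$ is pronormal in $G/A$ and the corresponding orbit on $\X(K)$ is a single function.
\end{quote}

The constant function $1$ is fixed by $N$. So some class lies over every $K$, and a pronormal class lies over $K$ if $K/A$ is pronormal. By induction we recover the result of \cite{RV15} that every $E_\pi$-group has a pronormal $\pi$-Hall subgroup.

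(1) If $G/A\notin C_\pi$, then $G/A$ has at least $m$ pronormal classes, and hence so does $G$. Let $G/A\in C_\pi$. Then all classes lie over one subgroup $K$, and $K/A$ is pronormal. Since $G\notin C_\pi$, we have $m_i>1$ for some $i\in I$, and then $m_i\ge m$ by the definition of $m$. There are $m_i$ functions that are constant on the $N$-orbit of $i$ and equal to $1$ outside it. They are fixed by $N$, so they give at least $m$ pronormal classes.

(2) If $G/A$ has a nonpronormal $\pi$-Hall subgroup, then it has at least $(m^p-m)/p$ nonpronormal classes, and the classes of $G$ lying over them are nonpronormal. Otherwise, for some $K$, a function in $\X(K)$ is not fixed by $N$. It is nonconstant on some $N$-orbit $J\subseteq I$. Thus $|J|>1$, and for $j\in J$ we have $m_j>1$, whence $m_j\ge m$. Consider the functions with values in $\{1,\dots,m\}$ that are nonconstant on $J$ and equal to $1$ outside $J$. None of them is fixed by $N$. The group induced by $N$ on $J$ is a $\pi'$-group, and $p$ is odd by Lemma \ref{cfsg}(1). By Lemma \ref{orbits}, these functions form at least $(m^p-m)/p$ orbits.

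(3) Suppose that $G$ has a nonpronormal $\pi$-Hall subgroup. It also has a pronormal one, so $G\notin C_\pi$. Then $k_\pi(G)\ge\nu(\pi)$ by (1) and (2). Thus all $\pi$-Hall subgroups are pronormal if $k_\pi(G)<\nu(\pi)$. In that case two $\pi$-Hall subgroups of $M$ that are conjugate in $G$ are conjugate in $M$, so $k_\pi(M)\le k_\pi(G)$.

For sharpness we use the group from \cite[Theorem 3]{VR13} and \cite[Example 1.2]{RV10}. Let $k_\pi(X)=m$ and $G=X\wr\Z_p$. The $\pi$-Hall subgroups of $G$ lie in the base group, where they form $m^p$ classes. The group $\Z_p$ fixes $m$ of these classes and permutes the rest in orbits of length $p$. Hence $k_\pi(G)=\nu(\pi)$, and a subgroup from a class that is not fixed is not pronormal. The bounds in (1) and (2) are then attained as well. \qed

\begin{Lemma}[mod CFSG]\label{valuem}
Let $E_\pi\ne C_\pi$. Then $m\in\{2,3,4,9\}$. If $3\notin\pi$, or $7\notin\pi$, or $\pi$ is finite, then $m=2$.
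\end{Lemma}

\begin{proof}
Take $G$ of least order with $k_\pi(G)=m$, and let $A$ be a minimal normal subgroup. By Lemma \ref{cfsg}(3) we have $k_\pi(G/A)\le m$, so $G/A\in C_\pi$. The proof of (1) above gives $m=k_\pi(G)\ge m_i\ge m$ for some $i$. Thus $m=k_\pi(L_0)$ with $L_0$ as in Lemma \ref{func}. By Lemmas \ref{lift}(1) and \ref{cfsg}(4), we get $m\in\{2,3,4,9\}$, and $m=2$ if $3\notin\pi$.

Now let $2,3\in\pi$. If $7\notin\pi$, then $k_\pi(\GL_3(2))=2$. If $\pi$ is finite, choose a prime $q$ with $q\equiv7\pmod{16}$, $q\equiv4\pmod9$, and $q\equiv2\pmod r$ for all $r\in\pi\setminus\{2,3\}$. The $\pi$-part of $|\PSL_2(q)|$ is $24$, and $\PSL_2(q)$ has no element of order $12$. By Dickson's list \cite[Chapter XII]{Dickson}, its subgroups of order $24$ are isomorphic to $\Sym_4$ and form two classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $E_\pi=C_\pi$, the assertions about $G$ follow from \cite[Theorem 2]{VR13}. Otherwise they follow from Theorem \ref{main}, since $\nu(\pi)\ge4$ always, and $\nu(\pi)\ge8$ if $p\ge5$.

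For $\pi=\{2,3\}$ we have $k_\pi(\GL_3(2))=2$, so $\nu(\pi)=8$. For $\pi=\{2,7\}$ the Ree group ${}^2G_2(27)$ has two nonisomorphic $\pi$-Hall subgroups of order $56$. One is the Frobenius group $2^3{:}7$ in a Sylow $2$-normalizer, and the other is $2\times D_{28}$ in the involution centralizer $2\times\PSL_2(27)$. Hence $E_\pi\ne C_\pi$, and $\nu(\pi)=4$ by Lemma \ref{valuem}.
\end{proof}

\section{Proof of Theorem \ref{over}}

We start with (1). Let $\Phi(G)$ be the sum of $w(H)$ over representatives $H$ of the classes in $\Cl(G)$. Since $\Hall_\pi(M)\subseteq\Hall_\pi(G)$, Theorem \ref{crit} gives $k_\pi(M)\le\Phi(G)$. We show by induction that $\Phi(G)\le2^{k_\pi(G)-1}$ for all $G\in E_\pi$. This is clear for $G=1$.

Let $A$ be the first nontrivial term of the chief series, and let $K/A$ run over representatives of the classes in $\Cl(G/A)$. Denote by $o(K)$ the number of orbits of $N_G(K)$ on $\X(K)$. In the notation of Lemma \ref{func}, the sum $\sum_i f(i)$ is constant on each orbit and takes $1+\sum_i(m_i-1)$ values. Hence
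$$
|\X(K)|=\prod_{i}m_i\le2^{\sum_i(m_i-1)}\le2^{o(K)-1}.
$$
Let $o$ be the largest of the numbers $o(K)$. They are all positive, so
$$
k_\pi(G)=\sum_K o(K)\ge k_\pi(G/A)-1+o.
$$
By \eqref{rec} and induction,
$$
\Phi(G)=\sum_K w(K/A)\,|\X(K)|\le2^{k_\pi(G/A)-1}\,2^{o-1}\le2^{k_\pi(G)-1}.
$$
This proves (1).

\medskip
In the rest of this section $\pi=\{2,3\}$. We prove (2) by a sequence of extensions. In each of them one class of $\pi$-Hall subgroups splits into $51$ classes, and no other class splits. The following notion allows us to single out one class.

A {\it signed module} for a group $B$ is a finite-dimensional $\mathbb QB$-module $V$ with a basis $\Omega$ such that $\Sigma=\Omega\cup(-\Omega)$ is $B$-invariant. Tensor products of signed modules, and modules induced from them, are signed. For $U\le B$, call a $U$-orbit $O$ on $\Sigma$ {\it oriented} if $O\ne-O$. Taking orbit sums, we see that the dimension of the fixed space $C_V(U)$ is the number of pairs $\{O,-O\}$ of oriented orbits. We say that $V$ {\it selects} a class in $\Cl(B)$ if $\dim C_V(H)=1$ for $H$ in this class and $C_V(H)=0$ for all other $H\in\Hall_\pi(B)$.

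\begin{Lemma}\label{gadget}
There is a group $Y$ with commuting automorphisms $\delta$ and $\rho$, of orders $2$ and $5$, that has the following properties.

$(1)$ $\Cl(Y)$ can be identified with $\F_3^5$ so that $\delta$ acts as $-1$ and $\rho$ acts as the cyclic shift of coordinates. The class $0$ contains a $\delta$-invariant subgroup.

$(2)$ Some signed $Y$-module $T$ selects the class $u=(-1,1,1,1,1)$.
\end{Lemma}

\begin{proof}
Let $e_1,\dots,e_4$ be the standard basis of $\F_5^4$, and let $\Gamma\simeq\mathrm O_4^-(5)$ be the isometry group of the form
$$
Q(x)=x_1^2+x_2^2+x_3^2+2x_4^2.
$$
It has order $96\cdot5^2\cdot13$ and a normal subgroup $\PSL_2(25)$ of index $4$ \cite[Chapter 2]{KL}. By \cite[Chapter XII]{Dickson}, $\PSL_2(25)$ has three classes of subgroups of order $24$: one class of dihedral groups and two classes of $\Sym_4$. So $k_\pi(\Gamma)\le3$ by Lemma \ref{lift}.

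The linear map $\psi:x\mapsto(x_1+x_2,\ x_1-x_2,\ 2x_4,\ x_3)$ satisfies $Q(x\psi)=2Q(x)$ and $\psi^2=2$. Conjugation by $\psi$ is therefore an automorphism $\delta$ of $\Gamma$ with $\delta^2=1$. The plane $P_1=\langle e_1,e_2\rangle$ is hyperbolic, the plane $P_2=\langle e_3,e_4\rangle$ is anisotropic, and both are $\psi$-invariant. Consider three subgroups of order $96$:

$\bullet$ $U_0=\mathrm O(P_1)\times\mathrm O(P_2)\simeq D_8\times D_{12}$, which is $\delta$-invariant;

$\bullet$ $U_{-1}$, generated by all sign changes of coordinates and all permutations of $e_1,e_2,e_3$;

$\bullet$ $U_1=U_{-1}^\delta$.

The group $U_0$ has no invariant line. The only invariant line of $U_{-1}$ is $\langle e_4\rangle$, and that of $U_1$ is $\langle e_3\rangle$. These two lines are not isometric. So $U_0,U_1,U_{-1}$ represent all of $\Cl(\Gamma)$, and $U_c^\delta=U_{-c}$.

Let $r_v$ denote the reflection in a nonsingular vector $v$. Let $\theta:\Gamma\to\{\pm1\}$ be the spinor norm, so that $\theta(r_v)=1$ exactly when $Q(v)$ is a square. Then $\theta(-1)=-1$. Let $V_1$ be the rational vector space with generators $[v]$, where $v\ne0$ and $Q(v)=0$, and relations $[-v]=-[v]$. The rule
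$$
[v]g=\theta(g)[vg]
$$
makes $V_1$ a signed $\Gamma$-module on which $-1$ acts trivially. Each $U_c$ contains $-1$. Hence $\dim C_{V_1}(U_c)$ is the number of $U_c$-orbits of nonzero singular vectors whose stabilizers in $U_c$ lie in $\ker\theta$. We claim that
\begin{equation}\label{dims}
C_{V_1}(U_0)=C_{V_1}(U_{-1})=0,\qquad\dim C_{V_1}(U_1)=2.
\end{equation}

Let $v=v_1+v_2$ be nonzero and singular, with $v_i\in P_i$. If $v_2=0$, then $v$ is fixed by $r_{e_4}\in U_0$, and $\theta(r_{e_4})=-1$. If $v_2\ne0$, then $Q(v_1)=-Q(v_2)\ne0$. As $-1$ is a square in $\F_5$, we get $\theta(r_{v_1})=\theta(r_{v_2})$. Extend $v_i$ to an orthogonal basis $v_i,z_i$ of $P_i$. Then $r_{z_1}r_{z_2}=-r_{v_1}r_{v_2}$ lies in $U_0$, fixes $v$, and has spinor norm $-1$. This proves \eqref{dims} for $U_0$.

The $104$ nonzero singular vectors form five $U_{-1}$-orbits, of lengths $24$, $24$, $24$, $16$, $16$, with representatives
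$$
(1,2,0,0),\quad(2,2,0,1),\quad(1,1,0,2),\quad(1,1,1,1),\quad(2,2,2,2).
$$
The first is fixed by $r_{e_4}$, and the others by $r_{e_1-e_2}$. Both reflections have spinor norm $-1$. This proves \eqref{dims} for $U_{-1}$.

Since $r_v^\delta=r_{v\psi}$ and $2$ is a nonsquare, we have $\theta(g^\delta)=\theta(g)\det g$ for all $g\in\Gamma$. Also $\psi$ permutes the singular vectors. So $\dim C_{V_1}(U_1)$ is the number of the five representatives whose stabilizers in $U_{-1}$ lie in the kernel of $\theta\cdot\det$. The first three are fixed by $r_{e_3}$, which is outside this kernel. The last two have stabilizer $\langle r_{e_1-e_2},r_{e_2-e_3}\rangle$, which is inside it. This completes the proof of \eqref{dims}.

Put $\Delta=\Gamma\wr\Z_2$, and let $\delta$ act on both copies of $\Gamma$. By Lemma \ref{lift}, $\Cl(\Delta)$ consists of the three classes of the subgroups $U_c\wr\Z_2$; we label them by $c\in\F_3$. Make $V_2=V_1\otimes V_1$ a signed $\Delta$-module by letting the generator of $\Z_2$ act as $x\otimes y\mapsto-y\otimes x$. The fixed space of $U_c\wr\Z_2$ is then the exterior square of $C_{V_1}(U_c)$. By \eqref{dims}, $V_2$ selects the class $1$. Its twist $V_2'$ by $\delta$ selects the class $-1$.

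Finally, take $Y=\Delta^5$, with $\delta$ acting on every factor and $\rho$ permuting the factors cyclically, and take the outer tensor product $T=V_2'\otimes V_2\otimes V_2\otimes V_2\otimes V_2$.
\end{proof}

\begin{Lemma}\label{step}
Suppose that a signed $B$-module $V$ selects the class of $H\in\Hall_\pi(B)$. Then there are a group $G=A\rtimes(B\times\Z_5)$ and $H^*\in\Hall_\pi(G)$ such that
$$
k_\pi(G)=k_\pi(B)+50,\qquad N_G(H^*)\le AN_B(H),
$$
and some signed $G$-module selects the class of $H^*$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ consist of the basis vectors of $V$ and their negatives. In the notation of Lemma \ref{gadget}, put
$$
A=\{f:\Sigma\to Y\mid f(-\sigma)=f(\sigma)^\delta\text{ for all }\sigma\in\Sigma\}\simeq Y^{\dim V}.
$$
Let $B$ act on the arguments of these functions and $\rho$ on their values, and form $G=A\rtimes(B\times\langle\rho\rangle)$. Then $\Cl(A)$ is the set of functions $c:\Sigma\to\F_3^5$ with $c(-\sigma)=-c(\sigma)$, and $\Cl(G/A)=\Cl(B)$.

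Let $O$ and $-O$ be the two oriented orbits of $H$, and let $D$ be the stabilizer of $O$ in $B$. Then
\begin{equation}\label{noflip}
Ob\ne-O\quad\text{for all }b\in B.
\end{equation}
Indeed, otherwise $D$ would have index $2$ in the stabilizer of $\{O,-O\}$, whereas $H\le D$ has odd index in $B$. In particular, $N_B(H)\le D$.

We count the classes by Lemma \ref{lift}. Let $H'\in\Hall_\pi(B)$. An $H'$-invariant $c\in\Cl(A)$ vanishes on every orbit of $H'$ that is not oriented. So if $H'$ is not conjugate to $H$, then $\X(AH')=\{0\}$, and exactly one class lies over $AH'$. The set $\X(AH)$ consists of the functions $c_x$, $x\in\F_3^5$, equal to $x$ on $O$, to $-x$ on $-O$, and to $0$ elsewhere. We have $N_G(AH)=A(N_B(H)\times\langle\rho\rangle)$, and $AN_B(H)$ fixes every $c_x$. Hence $3+(3^5-3)/5=51$ classes lie over $AH$, and $k_\pi(G)=k_\pi(B)+50$.

Choose a subgroup $U$ of $Y$ in the class $u$, and a $\delta$-invariant subgroup $U^\circ$ in the class $0$. The subgroup
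$$
F=\{f\in A\mid f(\sigma)\in U\text{ for }\sigma\in O,\ \ f(\sigma)\in U^\circ\text{ for }\sigma\notin O\cup(-O)\}
$$
is $H$-invariant and belongs to the class $c_u$. Put $H^*=FH\in\Hall_\pi(G)$. Since $\rho$ does not fix $u$, we have $N_G(H^*)\le AN_B(H)$.

Let $T_O$ be the tensor product of copies of $T$ indexed by $O$. It is a signed $AD$-module: $f\in A$ acts on the copy with index $\sigma$ as $f(\sigma)$, and $D$ permutes the copies. Let $V^*$ be the induced $G$-module. For $L\in\Hall_\pi(G)$, Mackey's formula gives
\begin{equation}\label{mackey}
\dim C_{V^*}(L)=\sum_g\dim C_{T_O}(L^g\cap AD),
\end{equation}
where $g$ runs over representatives of the double cosets $Lg(AD)$.

Let $c$ be the class of $L\cap A$, and suppose that the summand indexed by $g$ is nonzero. Then $L^g\cap A$ fixes a nonzero vector of $T_O$. Its fixed space is the tensor product, over $\sigma\in O$, of the fixed spaces in $T$ of subgroups from the classes $c^g(\sigma)$. So $c^g$ is identically equal to $u$ on $O$. In particular $c\ne0$. Replacing $L$ by a conjugate, and $g$ accordingly, we may therefore assume that $LA=AH$ and $c=c_x$.

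Write $g\in Ab\rho^j$ with $b\in B$. The function $c^g$ equals $x^{\rho^j}$ on $Ob$, equals $-x^{\rho^j}$ on $-Ob$, and vanishes elsewhere. Since $u\ne-u$, the set $O$ is contained in one of the sets $Ob$ and $-Ob$, and so coincides with it. By \eqref{noflip}, we obtain $b\in D$ and $x^{\rho^j}=u$. Thus $L$ is conjugate to $H^*$ by Lemma \ref{lift}.

For $L=H^*$ we have $x=u$, so the same argument gives $\rho^j=1$ and $g\in AD$. Hence \eqref{mackey} reduces to $\dim C_{V^*}(H^*)=\dim C_{T_O}(H^*)$. If $v$ spans $C_T(U)$, then $v\otimes\dots\otimes v$ spans $C_{T_O}(F)$ and is fixed by $H$. So this dimension is $1$, and $V^*$ selects the class of $H^*$.
\end{proof}

We can now prove (2). By induction on $d$ we construct a group $B$, a normal subgroup $M$, and $H\in\Hall_\pi(B)$ such that
$$
|B:M|=5^d,\qquad k_\pi(B)=50d+1,\qquad N_B(H)\le M,
$$
and a signed module selects the class of $H$. For $d=0$ take $B=1$ and $V=\mathbb Q$. To pass from $d$ to $d+1$, replace $(B,M,H)$ by the triple $(G,AM,H^*)$ from Lemma \ref{step}. Since $N_B(H)\le M\trianglelefteq B$, the conjugates of $H$ lie in $M$ and form exactly $|B:M|$ classes there. Hence $k_\pi(M)\ge5^d$. \qed

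\section{Proof of Theorem \ref{strong}}

Put $n=r+1$, so that $n<t$ and $n<2(r-1)$. We first work in $G=\SL_n(q)$, which has order $q^{n(n-1)/2}\prod_{i=2}^n(q^i-1)$. The $t$-part of each factor $q^i-1$ equals the $t$-part of $q-1$. The only factor divisible by $r$ is $q^{r-1}-1$, and it is not divisible by $r^2$.

Let $e_1,\dots,e_n$ be the standard basis, and let $T$ be the Sylow $t$-subgroup of the diagonal subgroup of $G$. Let $c\in G$ permute $e_1,\dots,e_r$ cyclically and fix $e_n$. By the previous paragraph,
$$
H=T\rtimes\langle c\rangle\in\Hall_\pi(G).
$$
If $t\equiv1\pmod r$, then all irreducible $\F_t\langle c\rangle$-modules have dimension $1$, so $H$ is supersolvable.

Take $\lambda\in\F_q^*$ of order $t$, and put
$$
y=\operatorname{diag}(\lambda,\dots,\lambda,\lambda^{-r})\in T,\qquad K=\langle c,y\rangle\le H.
$$
The elements $c$ and $y$ commute, and $\lambda^{-r}\ne\lambda$ because $r+1<t$.

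Let $W=\langle e_1,\dots,e_r\rangle$ and $v=e_1+\dots+e_r$, and let $W_0$ consist of the vectors of $W$ with coordinate sum zero. Since $r$ does not divide $q$, we have $W=W_0\oplus\langle v\rangle$. Define $g\in G$ to be the identity on $W_0$, with $vg=e_n$ and $e_ng=-v$. Then $c^g=c$, while $y^g$ acts as $\lambda$ on $W_0\oplus\langle e_n\rangle$ and as $\lambda^{-r}$ on $\langle v\rangle$. Thus $W$ is invariant under $\langle H,K^g\rangle$, and $y^g$ is not scalar on $W$.

Suppose that $K^{gx}\le H$ for some $x\in\langle H,K^g\rangle$. Then $y^{gx}$ lies in $T$ and commutes with $c^{gx}$, which lies in $H\setminus T$. As $T$ is abelian and has prime index in $H$, the element $y^{gx}$ is central in $H$. A diagonal matrix commuting with $c$ is scalar on $W$, so $y^{gx}$ is scalar on $W$. But $x$ leaves $W$ invariant, so $y^g$ is scalar on $W$ too. This is a contradiction.

Finally, the order of $Z=Z(G)$ divides $n$ and so is prime to $rt$. Hence $HZ/Z\simeq H$ is a $\pi$-Hall subgroup of $\PSL_n(q)$. If it were strongly pronormal, we would have $K^{gx}\le H\times Z$ for some $x\in\langle H,K^g\rangle$. This would give $K^{gx}\le H$, which we have just excluded. \qed

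\medskip
We end with the question left open by Theorem \ref{over}. Let $f(k)$ be the largest value of $k_\pi(M)$ over all $\pi$, all groups $G$ with $k_\pi(G)\le k$, and all overgroups $M$ of $\pi$-Hall subgroups in $G$. We have proved that
$$
5^{\lfloor (k-1)/50\rfloor}\le f(k)\le2^{k-1}.
$$

\begin{Prob}
Does $f(k)^{1/k}$ tend to $5^{1/50}$ as $k\to\infty$?
\end{Prob}

\end{document}
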